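\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE\bf On the unconditional Hele--Shaw limit of Keller--Segel and degenerate Cahn--Hilliard models\par}
\end{center}
\begin{center}
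Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study the Keller--Segel system with a short-range chemoattractant and either porous medium diffusion or a density constraint, together with the Cahn--Hilliard equation with linear mobility. Both are expected to converge to the one-phase Hele--Shaw flow with surface tension, but the existing proofs assume that the energies converge. We remove this assumption on the whole lifespan of a smooth Hele--Shaw flow which stays away from the boundary. The result holds in every dimension, for every topology of the fluid region and for all energy-dissipating weak solutions with well-prepared data, and it comes with an algebraic rate. The proof treats the Keller--Segel system as an elliptic relaxation of the Cahn--Hilliard equation and measures the error through the relaxed variable.
\end{abstract}

\section{Introduction}

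Cells which attract each other at short range and resist crowding form aggregates with sharp boundaries, and on large scales these aggregates move like liquid drops. A standard model is the Keller--Segel problem
\begin{alignat}{2}
&\eps\,\partial_t\rho=\dv(\nabla P-\rho\nabla c)\quad&&\text{in }\Omega\times(0,T),\label{ks1}\\
&c-\eps^2\Delta c=\rho&&\text{in }\Omega\times(0,T),\label{ks2}\\
&(\nabla P-\rho\nabla c)\cdot\n=\partial_{\n}c=0\quad&&\text{on }\partial\Omega\times(0,T),\label{ks3}
\end{alignat}
with $\rho(0)=\rho_0$. Here $\rho\ge0$ is the cell density, $c$ is the chemoattractant and $\eps$ is the range of the attraction. The pressure is $P=\rho^m/2$ with $2<m<\infty$, where the factor $1/2$ normalises the density of an aggregate to one. We also allow the hard constraint $m=\infty$, meaning that $\rho\le1$, $P\ge0$ and $(1-\rho)P=0$.

As $\eps\to0$, the density is expected to approach the indicator of a set $\Omega_t$ which follows the one-phase Hele--Shaw flow with surface tension:
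\begin{equation}\label{hs}
\Delta p=0\ \text{ in }\Omega_t,\qquad p=\sigma H,\quad V=-\partial_\nu p\ \text{ on }\Gamma_t=\partial\Omega_t .
\end{equation}
In \eqref{hs}, $\nu$ is the outer normal, $H=\dv\nu$ is the mean curvature and $V$ is the normal velocity. Glasner \cite{Gl} formally derived the same flow from the degenerate Cahn--Hilliard problem
\begin{equation}\label{ch}
\partial_t\rho=\dv(\rho\nabla\mu),\qquad \mu=-\eps\Delta\rho+\eps^{-1}W'(\rho),\qquad \partial_{\n}\rho=\rho\,\partial_{\n}\mu=0\ \text{ on }\partial\Omega,
\end{equation}
where $W$ is a double-well potential with wells at $0$ and $1$.

The two models are linked by an elliptic relaxation. It was introduced by Perthame and Poulain \cite{PP} and extended to a tumour growth model by Cavaterra, Fornoni, Grasselli and Perthame \cite{CFGP}, whose paper is our starting point. One replaces the term $-\gamma\Delta\rho$ in the chemical potential by the solution $\tilde\mu$ of $\tilde\mu-\delta\Delta\tilde\mu=-\gamma\Delta\rho$, and writes the gradient energy in terms of the relaxed variable $\rho-\frac{\delta}{\gamma}\tilde\mu$. For $\gamma=\eps$ and $\delta=\eps^2$ this variable is precisely $c$; see also \cite{EPP}. To write down the corresponding energy, set
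\[
f(\rho)=\frac{\rho^m}{2(m-1)},\qquad a=\frac{m-2}{2(m-1)},\qquad h(\rho)=f(\rho)-\frac{\rho^2}{2}+a\rho .
\]
If $m=\infty$, let $f=0$ on $[0,1]$, $f=+\infty$ elsewhere, and $a=1/2$. The free energy of \eqref{ks1}--\eqref{ks3} is then
\begin{equation}\label{Eks}
E_\eps(\rho)=\int_\Omega\frac{\eps}{2}|\nabla c|^2+\frac{1}{2\eps}(\rho-c)^2+\frac1\eps h(\rho).
\end{equation}
It dominates the Ginzburg--Landau energy of $c$ with the effective potential
\begin{equation}\label{Wks}
W(c)=\min_{\rho\ge0}\Big\{h(\rho)+\frac12(\rho-c)^2\Big\},
\end{equation}
a fact which underlies the $\Gamma$-convergence analysis in \cite{KMW2,Me}. In both models the surface tension is $\sigma=\int_0^1\sqrt{2W}$.

Convergence to distributional solutions of \eqref{hs} was proved by Kim, Mellet and Wu \cite{KMW2} for $m=\infty$, by Mellet \cite{Me} for $m<\infty$, and by Kroemer and Laux \cite{KL} for \eqref{ch}. Elbar and Poiatti \cite{EP} treated an anisotropic version of \eqref{ch}. All these theorems are conditional: following \cite{LS}, they assume that the time-integrated energies converge to the time-integrated surface energy of the limit. For the Cahn--Hilliard equation with constant mobility, whose limit is the two-phase Mullins--Sekerka flow, unconditional results are classical \cite{ABC,Ch}. They use a control of $\nabla\mu$ in the whole domain, which is lost here in the vacuum. We are not aware of an unconditional result for \eqref{ks1}--\eqref{ks3} or for \eqref{ch}.

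Theorems \ref{thm:ks} and \ref{thm:ch} provide such a result for both models, as long as \eqref{hs} has a smooth solution. Convergence of the energies at positive times becomes a conclusion. From \cite{CFGP,PP} we take the idea of letting the relaxed variable carry the interfacial energy and stress, while $\rho$ carries the transport. We measure the interface error of $c$ with the functional of Fischer, Laux and Simon \cite{FLS}, but we never differentiate it in time. We differentiate instead a relative energy in the spirit of \cite{LT}, whose modulation is linear in $\rho$. Its lack of coercivity is repaired by a weak norm, as is done for Cahn--Hilliard energies at fixed $\eps$, for instance in \cite{HHL}. To make this uniform in $\eps$ we use a height function, as in \cite{FH}.

The main obstacle is a term which is only \emph{linear} in the defect of equipartition. It describes the stretching of the transition layer by the flow, and it is known from two-phase flows, where it can prevent convergence \cite{AL,AFM}. We control it by splitting the layer according to the size of the chemical potential. The part which is out of equilibrium cannot bound the bulk phase, so all of its energy counts as error. On the remaining part we use a dilation of the one-dimensional profile. This costs a logarithm, which an Osgood argument absorbs.

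Section \ref{sec:main} lists the assumptions and states the theorems. The estimates common to both models are derived in Section \ref{sec:rel}. The proofs are completed in Sections \ref{sec:ks} and \ref{sec:ch}, and two auxiliary inequalities are proved in the Appendix.

\section{Main results}\label{sec:main}

Integrals without a domain are taken over $\Omega$. We write $\chi(\cdot,t)$ for the indicator of $\Omega_t$ and $|\Gamma_t|$ for the area of $\Gamma_t$. For a ball $U$, we denote by $3U$ the concentric ball of triple radius. Finally,
\[
\|g\|_*=\sup\Big\{\int g\varphi:\ \|\varphi\|_{C^1(\overline\Omega)}\le1\Big\}.
\]
Our standing hypotheses are the following.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $\Omega\subset\R^d$, $d\ge2$, is a bounded smooth domain, $0<T<\infty$ and $0<\eps\le1$.
\item\label{A2} $\Omega_0$ is a non-empty smooth open set with $\overline{\Omega_0}\subset\Omega$, and $\Omega_t=X_t(\Omega_0)$ for a smooth family $(X_t)_{t\in[0,T]}$ of diffeomorphisms of $\overline\Omega$. Problem \eqref{hs} holds with a function $p$ which is smooth up to the boundary.
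\item\label{A3} The initial datum $\rho_0\ge0$ satisfies
\[
\iota:=\|\rho_0-\chi(0)\|_{L^1(\Omega)}+\big|E_\eps(\rho_0)-\sigma|\Gamma_0|\big|\le1 .
\]
\end{enumerate}
Neither $\Omega_t$ nor its complement has to be connected. For the local existence of classical solutions to \eqref{hs}, see \cite{ES}. The letter $C$ denotes constants which depend only on $\Omega$, $T$, the flow in \ref{A2}, and $m$ or $W$.

\begin{definition}\label{def:ks}
A weak solution to \eqref{ks1}--\eqref{ks3} is a pair $(\rho,v)$, with $\rho\ge0$ weakly continuous from $[0,T]$ to $L^2(\Omega)$ and $\sqrt\rho\,v\in L^2(\Omega\times(0,T))^d$, which has the following properties.
\begin{enumerate}[(i)]
\item For all $t\in[0,T]$ and $\varphi\in C^1(\overline\Omega\times[0,T])$,
\[
\int\rho(t)\varphi(t)-\int\rho_0\varphi(0)=\int_0^t\!\!\int\rho\,(\partial_t\varphi+v\cdot\nabla\varphi).
\]
\item For all $t\in[0,T]$, $\ E_\eps(\rho(t))+\int_0^t\!\int\rho|v|^2\le E_\eps(\rho_0)$.
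\item For a.e.\ $t$ we have $P\in W^{1,1}(\Omega)$ and $\eps\rho v=\rho\nabla c-\nabla P$, where $c$ is the Neumann solution of \eqref{ks2}.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ks}
Let $2<m\le\infty$, and let \ref{A1}--\ref{A3} hold with $E_\eps$ and $W$ given by \eqref{Eks} and \eqref{Wks}. There are $C,\alpha>0$, independent of $\eps$ and $\rho_0$, such that every weak solution to \eqref{ks1}--\eqref{ks3} satisfies
\begin{equation}\label{main}
\begin{split}
&\sup_{t\in[0,T]}\Big(\|\rho(t)-\chi(t)\|_{L^1(\Omega)}+\big|E_\eps(\rho(t))-\sigma|\Gamma_t|\big|\Big)\\
&\qquad+\|\rho v+\chi\nabla p\|_{L^2(0,T;L^1(\Omega))}\le C(\iota+\eps)^\alpha .
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
Densities, fluxes and energies therefore converge whenever $\iota\to0$, that is, whenever the initial data form a recovery sequence for $\Omega_0$. Taking $t=0$ shows that this condition is also necessary for the left-hand side of \eqref{main} to vanish in the limit.
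\end{remark}

For the unrelaxed problem \eqref{ch} the energy is $E_\eps(\rho)=\int\frac\eps2|\nabla\rho|^2+\frac1\eps W(\rho)$. We add one hypothesis, which is satisfied by $W(r)=\frac14r^2(1-r)^2$.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*},start=4]
\item\label{A4} $W\in C^2([0,\infty))$ is positive outside $\{0,1\}$. At $0$ and $1$ we have $W=W'=0$ and $W''>0$. Moreover, $r^2+|W'(r)|\le CW(r)$ for $r\ge2$.
\end{enumerate}

\begin{definition}\label{def:ch}
A weak solution to \eqref{ch} is a pair $(\rho,v)$ as in Definition \ref{def:ks}, with (iii) replaced by the following condition. For a.e.\ $t$ we have $\rho\in H^2(\Omega)$, $\partial_{\n}\rho=0$, $\mu=-\eps\Delta\rho+\eps^{-1}W'(\rho)\in L^2(\Omega)$ and
\begin{equation}\label{fluxch}
\rho v=\mu\nabla\rho-\nabla(\rho\mu)\quad\text{in the sense of distributions.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ch}
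Let \ref{A1}--\ref{A4} hold. There are $C,\alpha>0$, independent of $\eps$ and $\rho_0$, such that every weak solution to \eqref{ch} satisfies \eqref{main}.
\end{theorem}

\begin{remark}
For the construction of weak solutions by minimising movements we refer to \cite{KMW1,Me} and to \cite{KL,LMS}. Our proofs use only the two definitions above, and in particular they do not need uniqueness. The exponent $\alpha$ deteriorates as $T$ grows, and we do not claim that it is sharp. We make no assertion about times after a singularity of \eqref{hs}, or about interfaces which meet $\partial\Omega$.
\end{remark}

\section{Relative energy estimates}\label{sec:rel}

Throughout this section $(\rho,v)$ is a weak solution to either problem. We put $D=\int\rho|v|^2$. By \ref{A3}, $E_\eps(\rho(t))+\int_0^TD\le C$.

\medskip\noindent\textsc{The relaxed variable.}
For the Keller--Segel system let $G=h(\rho)+\frac12(\rho-c)^2-W(c)\ge0$. For \eqref{ch} let $c=\rho$, $G=0$ and $a=1/2$. In both cases $c\ge0$, $c\in H^2(\Omega)$ for a.e.\ $t$, and the energy density is
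\[
e=\frac\eps2|\nabla c|^2+\frac1\eps\big(W(c)+G\big).
\]
For $m<\infty$ the function $h(\rho)/\rho$ is strictly convex and superlinear, with a non-degenerate zero minimum at $1$. For $m=\infty$ we have $h=\rho(1-\rho)/2$. Hence $h(\rho)\ge C^{-1}\min\{\rho^2,(\rho-1)^2\}$. Using \ref{A4} for \eqref{ch}, we obtain in both cases
\begin{equation}\label{wells}
W(c)+G\ge C^{-1}\min\big\{\rho^2+c^2,\ (\rho-1)^2+(c-1)^2\big\}.
\end{equation}
The minimum in \eqref{Wks} is attained at
\[
R(c)=\Big(\frac{(c-a)_+}{1-a}\Big)^{1/(m-1)}\ \text{ if }m<\infty,\qquad R(c)=\mathbf 1_{\{c>a\}}\ \text{ if }m=\infty,
\]
and $W'(c)=c-R(c)$ for $c\ne a$.

Let $s=\sqrt{2W}$ on $[0,1]$ and $s=0$ on $(1,\infty)$. In both models $s$ is Lipschitz, of class $C^1$ on $(0,1)\setminus\{a\}$, and comparable to $c(1-c)$ on $[0,1]$. We abbreviate $s=s(c)$ and define the phase indicator $\phi=\sigma^{-1}\int_0^cs(r)\,dr\in[0,1]$. From \eqref{wells} we get
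\begin{equation}\label{rhophi}
\int|\rho-\phi|^2+\int\phi(1-\phi)\le C\eps .
\end{equation}
The flux is the divergence of a stress which is local in $c$. Indeed, \eqref{ks2} and Definition \ref{def:ks}(iii), respectively \eqref{fluxch}, give
\begin{equation}\label{stress}
\rho v=-\nabla\Pi-\eps\dv(\nabla c\otimes\nabla c),\qquad
\Pi=\begin{cases}\frac1\eps\big(P-\frac{c^2}2\big)-\frac\eps2|\nabla c|^2&\text{for \eqref{ks1}--\eqref{ks3}},\\[2pt] \rho\mu-e&\text{for \eqref{ch}}.\end{cases}
\end{equation}

\medskip\noindent\textsc{Extension of the limit flow.}
Extend $p$ smoothly to $\overline\Omega\times[0,T]$, with compact support in $\Omega$. Let $O_i(t)$ be the finitely many components of $\Omega\setminus\overline{\Omega_t}$. Choose balls $U_i(t)$ of a fixed radius, with smoothly moving centres, such that $\overline{3U_i(t)}\subset O_i(t)$. Let $\varphi_i(\cdot,t)\in C_c^\infty(U_i(t))$ be translates of a fixed function of integral one.

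There is a field $B\in C^0([0,T];C^3(\overline\Omega)^d)$ such that
\begin{equation}\label{B}
B=-\nabla p\ \text{ on }\overline{\Omega_t},\qquad B=0\ \text{ on }\partial\Omega,\qquad \dv B=\sum_i\kappa_i\varphi_i,\quad \kappa_i=-\int_{O_i(t)}\Delta p .
\end{equation}
To construct it, recall that on a bounded smooth domain $O$ the divergence has a bounded linear right inverse from the mean-free functions in $W_0^{3,r}(O)$ to $W^{4,r}_0(O)^d$, for $1<r<\infty$ \cite[Section III.3]{Ga}. Take $r>d$ and transfer this operator from $O_i(0)$ to $O_i(t)$ by the Piola transform. Apply it to $\Delta p+\kappa_i\varphi_i$, which is mean-free and vanishes to infinite order on $\partial O_i(t)$. Extending the result by zero and adding it to $-\nabla p$ gives \eqref{B}.

Let $\ell$ be the signed distance to $\Gamma_t$, negative in $\Omega_t$. Fix $r_0\in(0,1)$ such that, for every $t$, the set $\{|\ell|\le2r_0\}$ is a regular tubular neighbourhood which meets neither $\partial\Omega$ nor the balls $3U_i$. On this set we write $\nu=\nabla\ell$. Take an even $\zeta\in C_c^\infty((-r_0,r_0))$ with $\zeta(0)=1$ and $0\le\zeta(z)\le1-z^2$ for $|z|<r_0$, and put
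\[
\xi=\zeta(\ell)\nu,\qquad S=\tfrac12(\nabla B+\nabla B^{\top}),\qquad b=\xi\cdot S\xi,\qquad Z=2S\xi-b\xi,\qquad \dot p=\partial_tp+B\cdot\nabla p .
\]

\begin{lemma}\label{lem:geo}
We have
\begin{gather}
-\sigma\frac{d}{dt}|\Gamma_t|=\int\chi|B|^2=\sigma\int\chi\dv Z,\label{geo1}\\
|p-\sigma\dv\xi|+|\dot p+\sigma\dv Z|\le C|\ell|,\qquad |B+\nabla p|\le C\ell_+ .\label{geo2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{hs}, $\int\chi|B|^2=-\sigma\int_{\Gamma_t}HV=-\sigma\int_{\Gamma_t}\dv_{\Gamma_t}B$. Since $\dv B=0$ near $\Gamma_t$, we have $-\dv_{\Gamma_t}B=\nu\cdot S\nu=Z\cdot\nu$ on $\Gamma_t$. This proves \eqref{geo1}.

All the functions in \eqref{geo2} are Lipschitz in $x$. We know that $p=\sigma\dv\xi$ on $\Gamma_t$ and $B=-\nabla p$ on $\Omega_t$, so it remains to show that $\dot p=-\sigma\dv Z$ on $\Gamma_t$. The function $g=\partial_t\ell+B\cdot\nabla\ell$ vanishes on $\Gamma_t$, and $|\nabla\ell|=1$ gives $\partial_\nu g=\nu\cdot S\nu$ near $\Gamma_t$. Thus, on $\Gamma_t$,
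\[
\Delta g=\partial_\nu^2g+H\partial_\nu g=\dv\big((\nu\cdot S\nu)\nu\big).
\]
Differentiating $g$ directly and using $\dv B=0$, we also find $\Delta g=(\partial_t+B\cdot\nabla)\Delta\ell+\dv(2S\nu)$. As $\zeta(0)=1$ and $\zeta'(0)=0$, it follows that $(\partial_t+B\cdot\nabla)\Delta\ell=-\dv Z$ on $\Gamma_t$. Finally, $p=\sigma\Delta\ell$ on the moving interface, and $\partial_t+B\cdot\nabla$ is tangent to it.
\end{proof}

\noindent\textsc{Error functionals.}
Set $w=\eps\nabla c+s\xi$ and $e_{\rm rel}=e+s\,\xi\cdot\nabla c=e+\sigma\xi\cdot\nabla\phi$. Expanding the square, we see that
\begin{equation}\label{erel}
2\eps\,e_{\rm rel}\ge|w|^2+s^2(1-|\xi|^2)+2G,\qquad e_{\rm rel}\ge\sigma\big(|\nabla\phi|+\xi\cdot\nabla\phi\big).
\end{equation}
We also have $|w|^2+s^2\le C\eps e$. Define
\[
\cE=\int e_{\rm rel},\qquad \cV=\int\ell\,(\phi-\chi)=\int|\ell||\phi-\chi|,\qquad \cD=\int\rho|v-B|^2,
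\]
and
\[
\cF=E_\eps(\rho)-\sigma|\Gamma_t|-\int p\,(\rho-\chi).
\]
Two quantities need an argument which depends on the model. They are the stretching term $\cL[b]$ and the mean pressures in the vacuum $\overline\Pi_i$, where
\[
\cL[\omega]=\frac1\eps\int\omega\,s\,\xi\cdot w,\qquad \overline\Pi_i=\int\Pi\varphi_i .
\]
Let $q=8(m-1)$ for \eqref{ks1}--\eqref{ks3} with $m<\infty$, and $q=8$ otherwise. Let $\tau_0\in(0,a/4)$ be a small constant, to be fixed in Lemma \ref{lem:vac}. We call a number $\tau$ \emph{admissible} at time $t$ if
\[
\eps^{1/q}\le\tau\le\tau_0\qquad\text{and}\qquad \cE(t)+\cV(t)\le2\tau .
\]

\begin{proposition}\label{prop:red}
Suppose that, for a.e.\ $t$ and every $\tau$ which is admissible at $t$,
\begin{align}
|\cL[b]|&\le C(1+\sqrt D)\,\tau|\log\tau|,\label{H1}\\
|\overline\Pi_i|&\le C(1+\sqrt D)\,\tau+C\sqrt{\tau\cD}\qquad\text{for all }i.\label{H2}
\end{align}
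Then \eqref{main} holds.
\end{proposition}

\begin{proof}
\textsc{Estimate in the weak norm.}
Given $t$ and $\varphi\in C^1(\overline\Omega)$, let $\tilde\varphi$ solve $\partial_t\tilde\varphi+B\cdot\nabla\tilde\varphi=0$ with $\tilde\varphi(t)=\varphi$. Then $\int\chi\tilde\varphi$ is constant in time, while $\frac d{dt}\int\rho\tilde\varphi=\int\rho(v-B)\cdot\nabla\tilde\varphi$. Together with \eqref{rhophi}, this yields
\begin{equation}\label{weak}
\|\phi(t)-\chi(t)\|_*\le C\big(Y(t)+\sqrt\eps\big),\qquad Y(t):=\iota+\int_0^t\sqrt{\cD}.
\end{equation}

\textsc{Coercivity.}
Since $|\Gamma_t|=\int\chi\dv\xi$, we have
\begin{equation}\label{Eid}
E_\eps(\rho)-\sigma|\Gamma_t|=\cE+\sigma\int(\phi-\chi)\dv\xi .
\end{equation}
By \eqref{rhophi} and \eqref{geo2}, it follows that $\cE\le\cF+C(\cV+\sqrt\eps)$. Lemma \ref{lem:interp}, combined with \eqref{rhophi}, \eqref{erel} and \eqref{weak}, gives $\cV\le\eta\cE+C_\eta(Y^2+\eps)$ for every $\eta>0$. Choosing $\eta$ small, we obtain
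\begin{equation}\label{coerc}
\tfrac12(\cE+\cV)\le\cF+C_1(Y^2+\sqrt\eps).
\end{equation}

\textsc{Energy estimate.}
We use the energy inequality, the continuity equation tested with $p$, the identity $\frac d{dt}\int\chi p=\int\chi\dot p$, and \eqref{geo1}. They give $\cF(t)\le\cF(0)+\int_0^t\cI$, where
\[
\cI=-D-\int\rho(v-B)\cdot\nabla p+\sigma\int\chi\dv Z-\int\dot p\,(\rho-\chi)
\]
belongs to $L^1(0,T)$. Write $|v|^2=|v-B|^2+(v-B)\cdot B+v\cdot B$ and test \eqref{stress} with $B$. This leads to
\begin{align*}
\cI={}&-\cD-\int\rho(v-B)\cdot(B+\nabla p)-\sum_i\kappa_i\overline\Pi_i\\
&-\eps\int\nabla c\cdot S\nabla c+\sigma\int\chi\dv Z-\int\dot p\,(\rho-\chi).
\end{align*}
Substituting $\eps\nabla c=w-s\xi$, one checks the pointwise identity
\[
\eps\nabla c\cdot S\nabla c+\sigma Z\cdot\nabla\phi=\frac1\eps\Big(w\cdot Sw-b\,s^2(1-|\xi|^2)-b\,s\,\xi\cdot w\Big).
\]
By \eqref{erel} and \eqref{rhophi}, the second line in the formula for $\cI$ is therefore at most
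\[
\cL[b]-\int(\dot p+\sigma\dv Z)(\phi-\chi)+C(\cE+\sqrt\eps).
\]
Now \eqref{geo2} bounds the middle term by $C\cV$, and it also gives $\int\rho|B+\nabla p|^2\le C(\cV+\sqrt\eps)$. We conclude that
\begin{equation}\label{Ibound}
\cI\le-\tfrac34\cD+C(\cE+\cV+\sqrt\eps)+|\cL[b]|+C\sum_i|\overline\Pi_i| .
\end{equation}

\textsc{Conclusion.}
Consider the absolutely continuous function
\[
y(t)=\cF(0)+\int_0^t\cI+(C_1+1)\big(Y(t)^2+\eps^{1/q}\big).
\]
It satisfies $y(0)\le C(\iota+\eps^{1/q})$ and, by \eqref{coerc}, $y\ge\frac12(\cE+\cV)+Y^2+\eps^{1/q}$. Hence $\tau=y(t)$ is admissible whenever $y(t)\le\tau_0$. At almost all such times, \eqref{Ibound}, \eqref{H1}, \eqref{H2} and Young's inequality give
\begin{equation}\label{osgood}
y'+\tfrac12\cD\le C(1+\sqrt D)\,y|\log y| .
\end{equation}
Thus $(\log|\log y|)'\ge-C(1+\sqrt D)$. Since $\int_0^TD\le C$, there is a constant $\alpha_0\in(0,1)$ such that $y(t)\le y(0)^{\alpha_0}$ as long as $y$ has not exceeded $\tau_0$.

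If $y(0)^{\alpha_0}\ge\tau_0$, then \eqref{main} is trivial, because its left-hand side is bounded by $C$. Otherwise, by continuity, $y\le y(0)^{\alpha_0}$ on $[0,T]$, and integrating \eqref{osgood} gives $\int_0^T\cD\le Cy(0)^{\alpha_0/2}$. Splitting $\Omega$ at $|\ell|=\sqrt\cV$ shows that $\|\phi-\chi\|_{L^1}\le C\sqrt\cV$. Estimate \eqref{main} now follows from \eqref{rhophi}, \eqref{Eid} and the identity $\rho v+\chi\nabla p=\rho(v-B)+(\rho-\chi)B$.
\end{proof}

We next prepare the proofs of \eqref{H1} and \eqref{H2}. From now on, $t$ is a time at which the flux relation in Definition \ref{def:ks} or \ref{def:ch} holds and $D<\infty$. The number $\tau$ is admissible at $t$, and $K=|\log\tau|$.

Let $J\subset[0,\infty)$ be a finite union of intervals and put $\psi_J(c)=\int_{J\cap[0,c]}s(r)\,dr$. For $\theta\in W^{1,1}(\Omega;[0,1])$, multiply $e=e_{\rm rel}-s\,\xi\cdot\nabla c$ by $\theta\mathbf 1_J(c)$ and integrate by parts. This gives
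\begin{equation}\label{loc}
\int_{\{c\in J\}}\theta e\le\cE+\int\psi_J(c)\dv(\theta\xi).
\end{equation}
For $\theta=1$ and $J=[0,\infty)\setminus(\tau,1-\tau)$ we have $\psi_J\le C\tau^2$, and so
\begin{equation}\label{tail}
\int_{\{c\notin(\tau,1-\tau)\}}e\le C\tau .
\end{equation}

We now introduce a truncated inverse of the one-dimensional profile. Let $\beta(c)=\int_a^cdr/s(r)$ on $[\tau,1-\tau]$, let $\beta=0$ outside $(\tau/2,1-\tau/2)$, and interpolate linearly on the two remaining intervals. Then
\begin{equation}\label{beta}
|\beta|+s|\beta'|\le CK,\qquad |\beta|\le CK|c-a|,\qquad s\ge\tau/C\ \text{ where }\beta\ne0 .
\end{equation}
Finally, let $\Lambda=-\eps^2\Delta c+W'(c)$. We will use it only where $\beta\neq0$, hence where $c\ne a$.

\begin{lemma}\label{lem:dil}
Let $\omega\in W^{1,1}(\Omega)$ satisfy $|\omega|\le|b|$ and $\nabla\omega\in L^2(\{c>\tau/2\})$. Then
\[
|\cL[\omega]|\le CK\tau\big(1+\|\nabla\omega\|_{L^2(\{c>\tau/2\})}\big)+\frac1\eps\int|\omega\beta s\Lambda| .
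\]
\end{lemma}

\begin{proof}
The field $sw=\eps s\nabla c+s^2\xi$ belongs to $W^{1,1}\cap L^2$. Where $\beta\ne0$ we have $\eps^2\Delta c=ss'-\Lambda$, and therefore
\[
\dv(sw)=\frac{s'}{\eps}\big(|w|^2+s^2(1-|\xi|^2)\big)-\frac{s\Lambda}{\eps}+s^2\dv\xi .
\]
By \eqref{erel}, this implies
\[
\Big|\int\omega\beta\dv(sw)\Big|\le CK(\cE+\eps)+\frac1\eps\int|\omega\beta s\Lambda| .
\]
On the other hand, $\omega\beta\in H^1\cap L^\infty$ has compact support, so that
\[
\int\omega\beta\dv(sw)=-\int\omega s\beta'\,\nabla c\cdot w-\int\beta s\,w\cdot\nabla\omega .
\]
The last integral is bounded by $CK\sqrt\eps\,\|\nabla\omega\|_{L^2(\{c>\tau/2\})}$, and $\sqrt\eps\le\tau$. On $\{\tau<c<1-\tau\}$ we have
\[
-s\beta'\,\nabla c\cdot w=\eps^{-1}\big(s\,\xi\cdot w-|w|^2\big).
\]
Outside this set, both $|s\beta'\nabla c\cdot w|$ and $\eps^{-1}s|w|$ are bounded by $CKe$. By \eqref{erel} and \eqref{tail}, the term $-\int\omega s\beta'\nabla c\cdot w$ thus differs from $\cL[\omega]$ by at most $CK\tau$.
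\end{proof}

\begin{lemma}\label{lem:vac}
If $\tau_0$ is small enough, there are sets $U_i'\subset U_i$ with $|U_i'|\ge|U_i|/2$ on which
\[
\rho\le\tfrac14\qquad\text{and}\qquad e+|\Pi-\overline\Pi_i|\le C_2\big(\tau+\sqrt{\tau\cD}\big).
\]
\end{lemma}

\begin{proof}
On $3U_i$ we have $\xi=0$ and $\ell\ge r_0$. Hence $\int_{3U_i}(e+\rho)\le C(\cE+\cV+\sqrt\eps)\le C\tau$, and consequently $\int_{3U_i}\rho|v|\le C(\tau+\sqrt{\tau\cD})$. For small $\tau_0$, the set $\{\rho>1/4\}$ fills at most a quarter of $U_i$. Apply Chebyshev's inequality to $e$ and Lemma \ref{lem:cz} to \eqref{stress}. For large $C_2$, they show that the second inequality fails on at most another quarter of $U_i$.
\end{proof}

In the next two sections, $\Xi\in C^1(\R)$ is a fixed odd non-decreasing function with $\Xi=0$ on $[0,1/2]$ and $\Xi=1$ on $[1,\infty)$.

\section{Proof of Theorem \ref{thm:ks}}\label{sec:ks}

We verify the two hypotheses of Proposition \ref{prop:red}.

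\medskip\noindent\textsc{Pressure estimate.}
Where $\rho\le1/4$ we have $0\le P\le\rho^2$, so that $|\Pi|\le Ce$ by \eqref{wells}. Hence \eqref{H2} follows from Lemma \ref{lem:vac}.

\medskip\noindent\textsc{Reduction of the stretching term.}
By Lemma \ref{lem:dil} with $\omega=b$, estimate \eqref{H1} follows once we prove
\begin{equation}\label{goal}
\frac1\eps\int|\beta s\Lambda|\le CK\tau(1+\sqrt D).
\end{equation}
Thanks to the relaxation, $\Lambda$ contains no derivatives: \eqref{ks2} gives $\Lambda=\rho-R(c)$. If $c<a$, then $\Lambda=\rho$ and $G=f(\rho)+\rho(a-c)$. If $m=\infty$ and $c>a$, then $\Lambda=\rho-1$ and $G=(1-\rho)(c-a)$. In both situations $|\Lambda||c-a|\le G$, and \eqref{beta} yields $|\beta s\Lambda|\le CKG$. By \eqref{erel}, these regions contribute at most $CK\cE$ to \eqref{goal}. This settles the case $m=\infty$.

For $m<\infty$ we still have to treat the region $\{a<c<1\}$. There $0\le1-R(c)\le(1-c)/(1-a)$, so \eqref{wells} gives
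\begin{equation}\label{sLam}
s|\Lambda|\le C\big((\rho-1)^2+(c-1)^2\big)\le C\eps e .
\end{equation}

\medskip\noindent\textsc{The layer out of equilibrium.}
Put $\eta=\tau^{2(m-1)}$, so that $\eps\le\eta^4$, and let $k=a+2\eta$. Define
\[
\lambda=\max\{f'(\rho),\eta\}-c+a,\qquad \theta=|\Xi(\lambda/\eta)| .
\]
Since $f'(\rho)=(1-a)\rho^{m-1}$, the maximum is a Lipschitz function of $P$. Therefore $\theta\in W^{1,1}(\Omega)$.

Consider the set $\{c>k\}$. Where $f'(\rho)\le\eta$, we have $\lambda<-\eta$, so $\theta=1$ and $\nabla\theta=0$. Where $f'(\rho)>\eta$, we have $\rho>\eta$ and $\nabla\lambda=\rho^{-1}\nabla P-\nabla c=-\eps v$. Consequently,
\[
\|\nabla\theta\|_{L^2(\{c>k\})}\le C\eps\eta^{-3/2}\sqrt D\le C\eta\sqrt D .
\]
Moreover, if $c>k$ and $\theta>0$, then $|f'(\rho)-c+a|\ge\eta/2$. The function $f'(\rho)-c+a$ is smooth near $(\rho,c)=(1,1)$ and vanishes there. Hence $(\rho,c)$ has distance at least $\eta/C$ from both wells, and \eqref{wells} gives
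\[
|\{c>k,\ \theta>0\}|\le C\eps\eta^{-2}\le C\eta .
\]
Inserting these two bounds into \eqref{loc} with $J=(k,\infty)$, we find
\begin{equation}\label{badks}
\int_{\{c>k\}}\theta e\le\cE+C\eta(1+\sqrt D)\le C\tau(1+\sqrt D).
\end{equation}

\medskip\noindent\textsc{Conclusion.}
We split $\{a<c<1\}$ into three sets and estimate their contributions to \eqref{goal}.
\begin{itemize}
\item On $\{a<c\le k\}$ we have $|\beta|\le CK\eta$. By \eqref{sLam}, the contribution is at most $CK\eta$.
\item On $\{k<c<1,\ \theta=1\}$, estimates \eqref{sLam} and \eqref{badks} bound the contribution by $CK\tau(1+\sqrt D)$.
\item On $\{k<c<1,\ \theta<1\}$ we have $|f'(\rho)-f'(R(c))|=|\lambda|<\eta$. Hence $|\Lambda|\le C\eta^{1/(m-1)}=C\tau^2$. By \eqref{beta}, $|\beta s\Lambda|\le CK\tau s^2\le CK\tau\eps e$, and the contribution is at most $CK\tau$.
\end{itemize}
This proves \eqref{goal}, and with it Theorem \ref{thm:ks}.\qed

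\section{Proof of Theorem \ref{thm:ch}}\label{sec:ch}

Now $c=\rho$ and $\Lambda=\eps\mu$. Without the relaxation, $\Lambda$ is not controlled pointwise by the energy, so the cut-off $\theta$ has to enter the test function in Lemma \ref{lem:dil}. Note that $\rho\mu\in W^{1,1}(\Omega)$ by \eqref{fluxch}.

\medskip\noindent\textsc{The layer out of equilibrium.}
Put $\eta=\tau^2$, so that again $\eps\le\eta^4$. Let $k=\tau/2$ and $J=(k,\infty)$, and define
\[
\lambda=\frac{\eps\rho\mu}{\max\{\rho,k\}},\qquad \tilde\theta=\Xi(\lambda/\eta),\qquad\theta=|\tilde\theta| .
\]
The function $\tilde\theta$ is obtained from the pair $(\rho\mu,\max\{\rho,k\})$ through a $C^1$ map with bounded derivatives on $\R\times[k,\infty)$. Thus $\tilde\theta\in W^{1,1}(\Omega)$. On $\{\rho>k\}$ we have $\lambda=\Lambda$, and \eqref{fluxch} gives $\nabla\tilde\theta=-\eps\eta^{-1}\Xi'(\lambda/\eta)v$. Since $k\ge\eta$, we obtain
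\begin{equation}\label{gradth}
\|\nabla\theta\|_{L^2(\{\rho>k\})}=\|\nabla\tilde\theta\|_{L^2(\{\rho>k\})}\le C\eps\eta^{-3/2}\sqrt D\le C\eta\sqrt D .
\end{equation}
We test the definition of $\Lambda$ with $\psi_J(\rho)\tilde\theta\in H^1(\Omega)\cap L^\infty(\Omega)$. By \ref{A4}, $|W'|\le C(\sqrt W+W)$, and so
\[
\frac\eta2\int\psi_J(\rho)\theta\le\int\Lambda\psi_J(\rho)\tilde\theta
=\int\eps^2\nabla\rho\cdot\nabla\big(\psi_J(\rho)\tilde\theta\big)+W'(\rho)\psi_J(\rho)\tilde\theta\le C\sqrt\eps\,(1+\sqrt D).
\]
As $\sqrt\eps\le\eta^2$, this gives $\int\psi_J(\rho)\theta\le C\eta(1+\sqrt D)$. Together with \eqref{loc}, \eqref{gradth} and \eqref{tail}, it yields
\begin{equation}\label{badch}
\int\theta e\le C\tau(1+\sqrt D).
\end{equation}

\medskip\noindent\textsc{Estimate of the stretching term.}
Write $\cL[b]=\cL[b\theta]+\cL[b(1-\theta)]$. The first term is bounded by $C\int\theta e$, which is controlled by \eqref{badch}. For the second we apply Lemma \ref{lem:dil} with $\omega=b(1-\theta)$ and use \eqref{gradth}. Where $\omega\beta\ne0$ we have $|\Lambda|\le\tau^2$ and $s\ge\tau/C$, so that $|\omega\beta s\Lambda|\le CK\tau\eps e$. This proves \eqref{H1}.

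\medskip\noindent\textsc{Pressure estimate.}
Fix $i$ and write $\overline\Pi=\overline\Pi_i$. We may assume that $|\overline\Pi|>2C_2(\tau+\sqrt{\tau\cD})$, since otherwise \eqref{H2} holds. As $\rho\mu=\Pi+e$, Lemma \ref{lem:vac} gives $\rho\mu/\overline\Pi\ge1/2$ on $U_i'$.

Let $g(\rho)=\min\{\rho,(\frac12-\rho)_+\}$ and $u=g(\rho)\,\Xi(2\rho\mu/\overline\Pi)$. We have $g(\rho)\le\rho$, and $|\rho\mu|\le|\overline\Pi|$ wherever $\Xi'(2\rho\mu/\overline\Pi)\ne0$. Hence \eqref{fluxch} implies
\[
|\nabla u|\le C|\nabla\rho|+C\sqrt\rho\,|v|/|\overline\Pi| .
\]
Take a cut-off function $\vartheta\in C_c^\infty(3U_i;[0,1])$ which equals one on $U_i$. The product $\mu u/\overline\Pi$ is non-negative everywhere, and it is at least $1/2$ on $U_i'$. Moreover, $g|W'|\le CW$ and $\int_{3U_i}e\le\cE$. Therefore
\[
\frac{|U_i|}{4}|\overline\Pi|\le\Big|\int\vartheta\mu u\Big|=\Big|\int\eps\nabla\rho\cdot\nabla(\vartheta u)+\frac1\eps W'(\rho)\vartheta u\Big|\le C\Big(\cE+\sqrt\eps+\frac{\sqrt{\eps D}}{|\overline\Pi|}\Big).
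\]
It follows that $|\overline\Pi|\le C\tau+C(\eps D)^{1/4}\le C\tau(1+\sqrt D)$, which gives \eqref{H2}. Proposition \ref{prop:red} now yields Theorem \ref{thm:ch}.\qed

\appendix
\section{Two technical lemmas}

The first lemma was used in \eqref{coerc}. Its constants are uniform in $t\in[0,T]$.

\begin{lemma}\label{lem:interp}
For $\phi\in H^1(\Omega;[0,1])$ set
\[
\cV=\int\ell(\phi-\chi),\quad \cT=\int\big(|\nabla\phi|+\xi\cdot\nabla\phi\big),\quad N=\|\phi-\chi\|_*,\quad \Theta=\int\phi(1-\phi).
\]
For every $\eta>0$ there is $C_\eta$ such that $\cV\le\eta\cT+C_\eta(N^2+\Theta)$.
\end{lemma}

\begin{proof}
Let $r\in(0,r_0)$ and $\cV_1>0$ be small constants, to be chosen in this order. Since $\ell$ is Lipschitz, $\cV\le CN$. If $\cV\ge\cV_1$, then $\cV\le CN^2/\cV_1$ and we are done. So assume $\cV\le\cV_1$, and let $j=|\nabla\phi|+\xi\cdot\nabla\phi$.

\textsc{Away from the interface.}
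Let $A=\int_{\{|\ell|\ge r\}}|\phi-\chi|$ and $M=\{|\ell|\ge r,\ |\phi-\chi|\ge1/2\}$. Then $A\le|M|+2\Theta$ and $|M|\le2\cV/r$. Take a Lipschitz cut-off $\vartheta$ which equals one on $\{|\ell|\ge r\}$ and zero on $\{|\ell|\le r/2\}$. On its support, $|\nabla\phi|\le4r^{-2}j$. The Sobolev inequality gives
\[
|M|^{(d-1)/d}\le C\|\vartheta(\phi-\chi)\|_{W^{1,1}(\Omega)}\le C_r(\cT+\cV).
\]
Therefore
\begin{equation}\label{far}
A\le C_r\cV_1^{1/d}(\cT+\cV)+2\Theta .
\end{equation}

\textsc{Near the interface.}
Use the coordinates $x=y+z\nu(y)$, with $y\in\Gamma_t$ and $|z|<r$. Their Jacobian is bounded above and below. Define
\[
u(y)=\int_{-r}^r(\phi-\chi)\,dz,\qquad g(y)=\int_{-r}^rj\,dz .
\]
Then $|u|\le r$ and $\int_{\Gamma_t}g\le C\cT$. Since $0\le\zeta\le1$, we have $|\nabla\phi|+\partial_z\phi\le2j$. This implies
\[
(\partial_z\phi)_+\le j,\qquad \int_{-r}^r|\nabla\phi|\,dz\le1+2g,\qquad |\nabla\phi|^2-(\partial_z\phi)^2\le4|\nabla\phi|\,j .
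\]
By the Cauchy--Schwarz inequality, the last two bounds give $|\nabla_{\Gamma_t}u|\le C(\sqrt g+g)$. On almost every normal segment, a direct computation shows that
\[
\int_{-r}^rz(\phi-\chi)\,dz-\frac{u^2}2=\iint_{-r<z<z'<r}(1-\phi(z))\phi(z')\,dz\,dz' .
\]
For $z<z'$ we have $\phi(z')\le\phi(z)+g$. Integrating over $\Gamma_t$, we obtain
\begin{equation}\label{near}
\cV\le C\int_{\Gamma_t}u^2+Cr^2\cT+C(\Theta+A).
\end{equation}

Let $u_r$ be obtained by mollifying $u$ at scale $r$ in finitely many charts and patching the results with a partition of unity. Then $|u-u_r|\le Cr\,\mathcal A|\nabla_{\Gamma_t}u|$, where $\mathcal A$ is an average of translations in the charts, bounded on $L^1(\Gamma_t)$ uniformly in $r$. Also $|u-u_r|\le2r$. By Jensen's inequality,
\[
|u-u_r|^2\le Cr^2\min\big\{1,\sqrt{\mathcal Ag}+\mathcal Ag\big\}^2\le Cr^2\mathcal Ag .
\]
Next, $u_r(y)$ is the integral of $\phi-\chi$ over $\{|\ell|<r\}$ against a function which extends to $\overline\Omega$ with $C^1$ norm at most $C_r$. Hence $|u_r|\le C_r(N+A)$. Since $A\le|\Omega|$, estimates \eqref{near} and \eqref{far} give
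\[
\cV\le Cr^2\cT+C_r\cV_1^{1/d}(\cT+\cV)+C_r(N^2+\Theta).
\]
It remains to choose first $r$ and then $\cV_1$ small enough.
\end{proof}

The second lemma is a local form of a classical estimate. It was used in Lemma \ref{lem:vac}.

\begin{lemma}\label{lem:cz}
Let $U$ be a ball and let $\varphi\in C_c^\infty(U)$ have integral one. Suppose that $\nabla\Pi=F+\dv M$ in $3U$, where $\Pi$, $F$ and $M$ are integrable. Put $\overline\Pi=\int_U\Pi\varphi$ and $L=\|F\|_{L^1(3U)}+\|M\|_{L^1(3U)}$. Then
\[
|\{x\in U:\ |\Pi-\overline\Pi|>\lambda\}|\le CL/\lambda\qquad\text{for all }\lambda>0 .
\]
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma, we may assume that all the functions are smooth on $\frac52U$. Take $\vartheta\in C_c^\infty(\frac52U)$ equal to one on $2U$. Let $\Pi_1$ be the Newtonian potential which solves $\Delta\Pi_1=\dv(\vartheta F+\dv(\vartheta M))$.

The gradient of the Newtonian kernel is locally integrable, and the second derivatives of the Newtonian potential are operators of weak type $(1,1)$ \cite[Chapter II]{St}. Hence $|\{x\in U:|\Pi_1|>\lambda\}|\le CL/\lambda$. By duality, $|\int\Pi_1\varphi'|\le CL\|\varphi'\|_{C^1}$ for every $\varphi'\in C_c^\infty(2U)$.

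The field $\nabla(\Pi-\Pi_1)$ is harmonic in $2U$, and its pairing with such a test function is bounded by $CL\|\varphi'\|_{C^2}$. The mean value property then gives $|\nabla(\Pi-\Pi_1)|\le CL$ on $U$. As $|\int\Pi_1\varphi|\le CL$, we conclude that $|\Pi-\overline\Pi|\le|\Pi_1|+CL$ on $U$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFM} H.~Abels, J.~Fischer, M.~Moser, Approximation of classical two-phase flows of viscous incompressible fluids by a Navier--Stokes/Allen--Cahn system, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{AL} H.~Abels, D.~Lengeler, On sharp interface limits for diffuse interface models for two-phase flows, \emph{Interfaces Free Bound.} 16 (2014).
\bibitem{ABC} N.~D.~Alikakos, P.~W.~Bates, X.~Chen, Convergence of the Cahn--Hilliard equation to the Hele-Shaw model, \emph{Arch. Ration. Mech. Anal.} 128 (1994).
\bibitem{CFGP} C.~Cavaterra, M.~Fornoni, M.~Grasselli, B.~Perthame, On a relaxed Cahn--Hilliard tumour growth model with single-well potential and degenerate mobility, arXiv preprint (2025).
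\bibitem{Ch} X.~Chen, Global asymptotic limit of solutions of the Cahn--Hilliard equation, \emph{J. Differential Geom.} 44 (1996).
\bibitem{EPP} C.~Elbar, B.~Perthame, A.~Poulain, Degenerate Cahn--Hilliard and incompressible limit of a Keller--Segel model, \emph{Commun. Math. Sci.} 20 (2022).
\bibitem{EP} C.~Elbar, A.~Poiatti, Weak solutions and sharp interface limit of the anisotropic Cahn--Hilliard equation with disparate mobility and inhomogeneous potential, arXiv:2502.11849.
\bibitem{ES} J.~Escher, G.~Simonett, Classical solutions for Hele-Shaw models with surface tension, \emph{Adv. Differential Equations} 2 (1997).
\bibitem{FH} J.~Fischer, S.~Hensel, Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension, \emph{Arch. Ration. Mech. Anal.} 236 (2020).
\bibitem{FLS} J.~Fischer, T.~Laux, T.~M.~Simon, Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies, \emph{SIAM J. Math. Anal.} 52 (2020).
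\bibitem{Ga} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{Gl} K.~Glasner, A diffuse interface approach to Hele-Shaw flow, \emph{Nonlinearity} 16 (2003).
\bibitem{HHL} G.~Heinze, K.~Hopf, M.~Liero, Dissipative solutions for fibred Wasserstein gradient flows of Cahn--Hilliard-type energies, arXiv:2610.23718.
\bibitem{KMW1} I.~Kim, A.~Mellet, Y.~Wu, A density-constrained model for chemotaxis, \emph{Nonlinearity} 36 (2023).
\bibitem{KMW2} I.~Kim, A.~Mellet, Y.~Wu, Density-constrained chemotaxis and Hele-Shaw flow, \emph{Trans. Amer. Math. Soc.} 377 (2024).
\bibitem{KL} M.~Kroemer, T.~Laux, The Hele-Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities, \emph{Comm. Partial Differential Equations} 47 (2022); arXiv:2111.14505.
\bibitem{LT} C.~Lattanzio, A.~E.~Tzavaras, From gas dynamics with large friction to gradient flows describing diffusion theories, \emph{Comm. Partial Differential Equations} 42 (2017).
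\bibitem{LMS} S.~Lisini, D.~Matthes, G.~Savar\'e, Cahn--Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics, \emph{J. Differential Equations} 253 (2012).
\bibitem{LS} S.~Luckhaus, T.~Sturzenhecker, Implicit time discretization for the mean curvature flow equation, \emph{Calc. Var. Partial Differential Equations} 3 (1995).
\bibitem{Me} A.~Mellet, Hele-Shaw flow as a singular limit of a Keller--Segel system with nonlinear diffusion, \emph{Calc. Var. Partial Differential Equations} 63 (2024).
\bibitem{PP} B.~Perthame, A.~Poulain, Relaxation of the Cahn--Hilliard equation with singular single-well potential and degenerate mobility, \emph{European J. Appl. Math.} 32 (2021).
\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
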